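\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Define}{\stackrel{\Delta}{=}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bone}{\boldsymbol{1}}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{remark}{\bf Remark}

\title{Exact Error Asymptotics of ML Detection in Phase Noise Impaired SIMO Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal detection is studied in a training-assisted single-input multiple-output (SIMO) channel whose $M$ antennas have independent phase noise sources. The symbol error rate (SER) is shown to be $(K+o(1))M^{-1/2}e^{-ME}$, and $E$ and $K$ are determined. The result holds at every signal-to-noise ratio (SNR) and for the high-SNR floor. It covers constant and Rayleigh fading channels, general constellations and phase noise distributions, and any number of data symbols. The floors of the two channels coincide for every $M$. In particular, the fading floor, for which an $O(1/M)$ bound was known, decays exponentially. For phase shift keying (PSK) over the constant channel, the SNR at which separate oscillators overtake a common one is found for large arrays, and hybrid topologies are shown to outperform both at low SNR. Finally, in a sufficiently long PSK block with one pilot, every data symbol except the last has asymptotically the same SER as the last symbol would have if all the others were pilots.
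\end{abstract}

\section{Introduction}

A base station (BS) with many antennas owes its gains to coherent combining. The phase references for this combining are acquired from pilots, and they deteriorate as the local oscillators drift. The designer can feed all $M$ antennas from one oscillator (\emph{synchronous} operation, S) or give each antenna its own (\emph{non-synchronous} operation, NS). The effect of this choice on reliability is the subject of this paper.

Several information-theoretic results favor the NS operation in the uplink. In \cite{TWireless} achievable rates with linear reception are compared for the two operations. The authors of \cite{Khanzadi} show that separate oscillators increase the second term of the high-SNR capacity expansion. Arrays divided into subarrays, each with its own oscillator circuit, are analyzed for specific receivers in \cite{LaCaille,Rasekh}, and \cite{LaCaille} finds such an architecture to be the best one in its setting. Regarding detection, a differential receiver is analyzed in \cite{Differential} under a high-SNR Gaussian approximation, and an approximate maximum likelihood (ML) detector is proposed in \cite{Combes}. Error exponents with respect to $M$ are used in \cite{Manolakos} to design constellations for energy detection.

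The closest work is that of Pitarokoilis, Bj\"ornson and Larsson \cite{PBL,ICC}, who derive the ML detectors for one pilot followed by one data symbol. They show that the SER floor of the S operation does not depend on $M$. For the NS operation with PSK and von Mises phase noise they give two upper bounds on the floor. The first is exponential in $M$ and applies to the constant channel \cite[Sec.~IV-B]{PBL}. The second is $O(1/M)$ and applies to the fading channel \cite[Sec.~IV-C]{PBL}. We are not aware of sharper rigorous results for this model. In those papers the SER at finite SNR and with longer data intervals is evaluated by simulation. The location of the transition between the two operations is left as a problem in \cite{ICC}.

We determine the SER of the optimal NS detector up to a factor that tends to one as $M\to\infty$, at every SNR and for every block length (Proposition~\ref{prop:main}). The proof builds on classical results on hypothesis testing: the binary exponent of Chernoff \cite{Chernoff}, its extension to several hypotheses \cite{Leang}, and the refinement of Bahadur and Rao \cite{BR}. We then identify the dominant error events of the phase noise channel. This gives closed forms at high and low SNR, and a comparison with a genie-aided receiver for long blocks (Proposition~\ref{prop:long}). We also solve the transition problem of \cite{ICC} for large $M$, and we disprove the expectation in \cite[Sec.~II-A]{PBL} that the SER of a hybrid topology falls between those of the two pure operations.

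\section{System Model}\label{sec:model}

We use the model of \cite{PBL}. A single-antenna user sends the pilot $s_0=1$ and then $T\ge1$ data symbols. These are independent and uniform on a constellation $\mathcal S\subset\mathbb C\setminus\{0\}$ with $N\ge2$ points. At SNR $\rho$, the $m$-th antenna receives
\begin{align}\label{eq:model}
y_{m,t}=\sqrt\rho\,h_m e^{j(\phi_{m,1}+\cdots+\phi_{m,t})}s_t+z_{m,t},\qquad t=0,\ldots,T,
\end{align}
where the $z_{m,t}$ are i.i.d. $\CN(0,1)$. The symbols, channels, phase noise and additive noise are mutually independent.

The increments $\phi_{m,t}$ are independent over time, with a probability density function (pdf) $p$ on the circle. We assume that $p$ is continuous, positive and even, and that $\alpha\Define\Ebb[e^{j\phi_{m,t}}]\ne0$. Thus $\alpha$ is real and $0<|\alpha|<1$. An even function on the circle is called \emph{unimodal} if it is strictly decreasing on $[0,\pi]$. Unimodality of $p$ is assumed only where stated. The von Mises and wrapped Gaussian pdfs have all these properties.

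\subsection{Constant Channel (CC) and Fading Channel (FC)}

In the CC case $h_m=e^{j\theta_m}$ with an unknown uniform phase $\theta_m$. In the FC case the $h_m$ are unknown and i.i.d. $\CN(0,1)$. Antennas that share an oscillator have the same increments and, in the CC case, the same $\theta_m$. Different oscillators are independent. The NS operation is meant unless another one is named.

Let $\bs=(s_0,\ldots,s_T)$, and let $f_{\bs}$ be the pdf of $\by_m=(y_{m,0},\ldots,y_{m,T})$ given $\bs$. It is positive and continuous on $\mathbb C^{T+1}$. Different blocks have different pdfs, because $\Ebb[y_{m,t}y_{m,0}^*\,|\,\bs]=\rho\alpha^ts_t$.

\subsection{Noiseless Channel}

By $\rho=\infty$ we denote the model in which antenna $m$ observes the amplitudes $|s_t|$ and the angles
\begin{align}\label{eq:psi}
\psi_{m,t}=\phi_{m,t}+\arg(s_t/s_{t-1}),\qquad t=1,\ldots,T.
\end{align}
Proposition~\ref{prop:floor} shows that this is the high-SNR limit of both channels. Here $f_{\bs}=\prod_tp(\psi_t-\arg(s_t/s_{t-1}))$, on a separate copy of the $T$-dimensional torus for each amplitude pattern. Since $\alpha\ne0$, different blocks again have different pdfs.

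\section{Error Probability of the Optimal Detectors}\label{sec:main}

Let $I\subseteq\{1,\ldots,T\}$ be nonempty. The optimal detector of $\bs_I=(s_t)_{t\in I}$ is
\begin{align*}
\hat{\bs}_I=\arg\max_{\boldsymbol a}\sum_{\bs:\,\bs_I=\boldsymbol a}\ \prod_{m=1}^Mf_{\bs}(\by_m).
\end{align*}
We denote its error probability by $P_I(M,\rho)$. The choice $I=\{t\}$ gives the SER of the $t$-th symbol, and $I=\{1,\ldots,T\}$ gives the block error rate. For $T=1$ the detector is that of \cite{PBL}, and we write $P(M,\rho)$.

For $\bs\ne\bs'$ whose pdfs have the same support, let
\begin{align*}
\Lambda(v)\Define\int f_{\bs}^{1-v}f_{\bs'}^{v}.
\end{align*}
This function is strictly convex where it is finite, and $\Lambda(0)=\Lambda(1)=1$. Hence it has a unique minimizer $\lambda\in(0,1)$. The Chernoff information of the pair is $C(\bs,\bs')\Define-\ln\Lambda(\lambda)>0$. Let $\sigma^2$ be the variance of $\ln(f_{\bs'}/f_{\bs})$ under the pdf
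\begin{align}\label{eq:Q}
Q\Define e^{C(\bs,\bs')}f_{\bs}^{1-\lambda}f_{\bs'}^{\lambda}.
\end{align}
If the supports are disjoint, which requires $\rho=\infty$, we set $C(\bs,\bs')=\infty$. Define
\begin{align}\label{eq:E}
E_I(\rho)\Define\min_{\bs_I\ne\bs_I'}C(\bs,\bs')>0,
\end{align}
and write $E(\rho)$ when $T=1$. The unordered pairs that attain the minimum are called \emph{dominant}. Between two deterministic quantities, $\sim$ means that their ratio tends to one.

\begin{proposition}\label{prop:main}
In the CC and FC cases, for all $\mathcal S$, $T$, $I$, $M$ and $\rho\in(0,\infty]$,
\begin{align}\label{eq:upper}
P_I(M,\rho)\le\tfrac12(N^T-1)\,e^{-ME_I(\rho)}.
\end{align}
If $E_I(\rho)<\infty$, then as $M\to\infty$
\begin{align}\label{eq:main}
P_I(M,\rho)\sim\frac{K_I}{\sqrt M}\,e^{-ME_I(\rho)},\qquad
K_I\Define\frac{1}{N^T\sqrt{2\pi}}\sum_{\text{dominant pairs}}\frac1{\lambda(1-\lambda)\sigma}.
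\end{align}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

For $N$-PSK, i.e., the powers of $\omega\Define e^{j2\pi/N}$, only the error pattern $\bu=(s'_t/s_t)_{t=0}^T$ matters. Let $\bone$ be the all-one block, let
\begin{align*}
B(\bu)\Define\int\sqrt{f_{\bone}f_{\bu}}
\end{align*}
be the Bhattacharyya coefficient, and let $\sigma_{\bu}$ be the value of $\sigma$ for the pair $\{\bone,\bu\}$.

\begin{corollary}\label{cor:psk}
For $N$-PSK and $\rho\in(0,\infty]$,
\begin{align}\label{eq:psk}
e^{-E_I(\rho)}=\max_{\bu:\,\bu_I\ne\bone_I}B(\bu),\qquad K_I=\sqrt{\frac2\pi}\sum_{\bu}\frac1{\sigma_{\bu}},
\end{align}
where the sum is over the maximizers. If $T=1$ and $p$ is unimodal, the maximizers are exactly $u_1=\omega^{\pm1}$, at every SNR.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:psk}.
\end{IEEEproof}

The exponents also control the error probability of a finite array.

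\begin{proposition}\label{prop:finite}
For $N$-PSK, $\rho\in(0,\infty]$ and $t=\max I$,
\begin{align}\label{eq:finite}
\frac{e^{-ME_I(\rho)}}{5+10\sqrt{M(e^{E_I(\rho)}-1)}}\le P_I(M,\rho)\le\frac{t(N-1)}2\,e^{-ME(\rho)}.
\end{align}
The upper bound holds for all $M$. The lower bound holds for even $M$, and for odd $M$ after replacing $M$ by $M+1$ on the left.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:finite}.
\end{IEEEproof}

\section{High SNR Analysis}\label{sec:high}

\subsection{The Floor Does Not Depend on the Fading}

\begin{proposition}\label{prop:floor}
Let the $M$ antennas be fed by $L$ oscillators in any grouping. Let $(h_1,\ldots,h_M)$ have any joint distribution with all $h_m\ne0$ almost surely. The minimum error probability for $\bs_I$ is nonincreasing in $\rho$ and converges to $P_I(L,\infty)$ as $\rho\to\infty$. In particular, the CC-NS and FC-NS floors are equal for every $M$.
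\end{proposition}
\begin{IEEEproof}
Divide \eqref{eq:model} by $\sqrt\rho$, and let $X$ be the array of noise-free outputs. A receiver can add noise of its own. Hence the error probability is nonincreasing in $\rho$ and is at least the minimum error probability given $X$.

Conversely, regard the optimal rule for $X$ as a map into the simplex of randomized decisions. It can be approximated by continuous maps into that simplex, in $L^1$ of the law of $X$. The error probability of a continuous rule converges to its noise-free value by dominated convergence. The limit is therefore the minimum error probability given $X$.

Finally, $X$ is in one-to-one correspondence with $(h_m)$, $(|s_t|)$ and $(\psi_{m,t})$. The vector $(h_m)$ is independent of the symbols and increments, so it can be discarded. Antennas that share an oscillator have identical angles, which leaves $L$ independent copies of \eqref{eq:psi}.
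\end{IEEEproof}

\subsection{The Floor in Closed Form}

Define $b(\delta)\Define\int_{-\pi}^{\pi}\sqrt{p(\phi)p(\phi-\delta)}\,\diff\phi$. If no two points of $\mathcal S$ have the same modulus, the floor is zero. Otherwise, let $\delta$ be the smallest angle between two points of equal modulus, and let $n$ be the number of unordered pairs that attain it.

\begin{corollary}\label{cor:floor}
For unimodal $p$, the CC-NS and FC-NS floors satisfy
\begin{align}\label{eq:floor}
P(M,\infty)\sim\frac{4n}{N\sigma\sqrt{2\pi M}}\,b(\delta)^M.
\end{align}
For the von Mises pdf $p(\phi)=e^{\kappa\cos\phi}/(2\pi I_0(\kappa))$ and $\tilde\kappa\Define\kappa\cos(\delta/2)$,
\begin{align}\label{eq:vm}
b(\delta)=\frac{I_0(\tilde\kappa)}{I_0(\kappa)},\qquad
\sigma^2=4\kappa^2\sin^2\Big(\frac\delta2\Big)\frac{I_1(\tilde\kappa)}{\tilde\kappa I_0(\tilde\kappa)}.
\end{align}
Here $I_0$ and $I_1$ are modified Bessel functions, and the last fraction equals $1/2$ at $\tilde\kappa=0$. For $N$-PSK and any $T$, we have $P_{\{t\}}(M,\infty)\sim tP(M,\infty)$, and the block error floor is exactly $1-(1-P(M,\infty))^T$.
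\end{corollary}
\begin{IEEEproof}
The reflection $\phi\mapsto\delta'-\phi$ exchanges $p(\phi)$ and $p(\phi-\delta')$. A pair at angle $\delta'$ therefore has $\lambda=1/2$ and $C=-\ln b(\delta')$. By Lemma~\ref{lem:unimodal} in Appendix~\ref{app:psk}, the circular convolution $b=\sqrt p*\sqrt p$ is unimodal. Hence \eqref{eq:floor} follows from \eqref{eq:main}.

In the von Mises case, $Q$ is von Mises with mean $\delta/2$ and concentration $\tilde\kappa$, and the log-likelihood ratio is $2\kappa\sin(\delta/2)\sin(\phi-\delta/2)$. This gives \eqref{eq:vm}.

For PSK, $B(\bu)=\prod_\tau b(\arg(u_\tau/u_{\tau-1}))$. Subject to $u_t\ne1$, the maximizers have exactly one ratio different from one. That ratio equals $\omega^{\pm1}$ and can occur at any $\tau\le t$, which gives the factor $t$. The last claim holds because the ratios $s_\tau/s_{\tau-1}$ are independent, uniform and observed independently.
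\end{IEEEproof}

\section{Low SNR Analysis}\label{sec:low}

In this section the constellation is $N$-PSK. Let $P_{\rm A}(\gamma)$ be the SER for the coherent channel $\sqrt\gamma\,s+z$, $z\sim\CN(0,1)$. It decreases continuously and strictly from $1-1/N$ to $0$.

\begin{proposition}\label{prop:low}
In the CC and FC cases, for every $T$ and $I$,
\begin{align}\label{eq:low}
E_I(\rho)\sim\rho^2\sin^2\Big(\frac\pi N\Big)\sum_{k=1}^T\alpha^{2k}\qquad\text{as }\rho\to0.
\end{align}
For $T=1$ and every $c>0$, $P(M,c/\sqrt M)\to P_{\rm A}(\alpha^2c^2)$ as $M\to\infty$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:low}.
\end{IEEEproof}

Thus the power scaling $\rho\propto1/\sqrt M$, which is known for linear reception \cite{TWireless}, cannot be improved by optimal two-slot detection in the NS operation.

We now compare topologies for the CC case with $T=1$. When $G$ antennas share an oscillator, the sums of their outputs are sufficient statistics, since the orthogonal components are independent noise. With $M/G$ such groups the SER is therefore
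\begin{align}\label{eq:group}
P(M/G,\,G\rho).
\end{align}
The S operation is the case $G=M$. Its floor $P_0\Define P(1,\infty)$ lies in $(0,1-1/N)$, because the pdfs involved are positive and distinct. Let $c_*>0$ solve $P_{\rm A}(\alpha^2c_*^2)=P_0$.

\begin{corollary}\label{cor:cross}
In the CC case with $T=1$, fix $\varepsilon\in(0,1)$. For all sufficiently large $M$, the S operation has a strictly smaller SER than the NS operation at every $\rho\in(0,(1-\varepsilon)c_*/\sqrt M]$. It has a strictly larger SER at every $\rho\ge(1+\varepsilon)c_*/\sqrt M$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:cross}.
\end{IEEEproof}

\begin{corollary}\label{cor:hybrid}
In the CC case with $T=1$, fix any sufficiently small $\rho$. As $M\to\infty$, groups of two antennas give an exponentially smaller SER than both the S and the NS operation. Moreover, the best exponent over all group sizes satisfies
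\begin{align*}
\max_{G\ge1}\frac{E(G\rho)}G\sim\rho\,\sup_{x>0}\frac{E(x)}x\qquad\text{as }\rho\to0,
\end{align*}
where the supremum is positive and finite.
\end{corollary}
\begin{IEEEproof}
By \eqref{eq:group} and \eqref{eq:main}, groups of size $G$ give the exponent $E(G\rho)/G$. By \eqref{eq:low}, $E(2\rho)/2\sim2E(\rho)$, while the SER of the S operation is at least $P_0$. This proves the first claim.

Propositions~\ref{prop:main} and~\ref{prop:floor} show that $E$ is nondecreasing and bounded by $E(\infty)<\infty$. With \eqref{eq:low}, this makes the supremum finite. It is clearly an upper bound on $E(G\rho)/(G\rho)$. Conversely, for any $x>0$ the choice $G=\lceil x/\rho\rceil$ gives $E(G\rho)/(G\rho)\ge E(x)/(x+\rho)$.
\end{IEEEproof}

The best hybrid exponent is thus linear in $\rho$, whereas the NS exponent is quadratic. Each group collects enough energy to obtain a useful phase reference, and the phase noise is then averaged over the groups.

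\section{Extension to Longer Data Intervals}\label{sec:long}

We continue with $N$-PSK, in both the CC and the FC case. In the S operation the SER of any $s_t$ is at least $P_0$. Indeed, after the additive noise is removed and all ratios $s_\tau/s_{\tau-1}$ with $\tau\ne t$ are revealed, the two-slot problem with one oscillator remains. By \eqref{eq:finite}, the NS operation is therefore better as soon as
\begin{align*}
ME(\rho)>\ln\frac{t(N-1)}{2P_0}.
\end{align*}
This proves, with an explicit array size, the advantage observed by simulation in \cite[Sec.~V-A]{PBL}.

A much more precise statement is possible. Let $P_{\rm gen}(M,\rho)$ be the minimum SER of $s_T$ in the NS operation when a genie reveals $s_1,\ldots,s_{T-1}$. This is the SER of one data symbol preceded by $T$ pilots.

\begin{proposition}\label{prop:long}
Fix $p$ and $N$. For every $\rho\in(0,\infty)$ there is a $T_0\ge2$ such that, for every $T\ge T_0$ and as $M\to\infty$,
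\begin{align}\label{eq:long}
P_I(M,\rho)\sim\begin{cases}P_{\rm gen}(M,\rho),&T\notin I,\\ 2P_{\rm gen}(M,\rho),&T\in I.\end{cases}
\end{align}
For every $T\ge2$, \eqref{eq:long} also holds at all sufficiently small $\rho$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:long}.
\end{IEEEproof}

\begin{remark}
The proof shows that the dominant errors are single phase slips at either end of the block. The search in \eqref{eq:psk} is then reduced from $N^T-1$ patterns to $N-1$. We have no explicit value of $T_0$, and we do not know whether $T_0=2$ always suffices. Proposition~\ref{prop:main} holds for every $T$ regardless.
\end{remark}

\section{Numerical Examples}

We evaluate the formulas for the example of \cite{PBL}, namely QPSK with $T=1$ and von Mises increments with $\kappa=4$. Corollary~\ref{cor:floor} gives $E(\infty)\approx0.9775$ and the prefactor $0.532$. The Bernstein bound of \cite{PBL} has the exponent $0.410$, and the bound there for the fading channel is about $4.47/M$. Table~\ref{tab} lists the values for $M=20$. In the same example $P_0\approx0.1418$ and $\alpha\approx0.8635$, so the transition in Corollary~\ref{cor:cross} occurs at $\rho\approx1.68/\sqrt M$.

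\begin{table}[h]
\centering
\caption{SER floor of the NS operation for QPSK, $\kappa=4$ and $M=20$.}\label{tab}
\begin{tabular}{|l|c|c|}
\hline
 & CC & FC\\ \hline
Upper bound of \cite{PBL} & $5.5\cdot10^{-4}$ & $0.22$\\ \hline
Upper bound in \eqref{eq:finite} & \multicolumn{2}{c|}{$4.9\cdot10^{-9}$}\\ \hline
Asymptotic formula \eqref{eq:floor} & \multicolumn{2}{c|}{$3.8\cdot10^{-10}$}\\ \hline
Lower bound in \eqref{eq:finite} & \multicolumn{2}{c|}{$5.1\cdot10^{-11}$}\\ \hline
\end{tabular}
\end{table}

\section{Conclusions}

The exponent and the prefactor of the optimal error probability were determined for a SIMO channel with independent oscillators, at every SNR and block length. The high-SNR floor depends on the number of oscillators and is unaffected by fading. On the constant channel with two-slot PSK, separate oscillators overtake a common one at an SNR of about $c_*/\sqrt M$, and hybrid topologies can improve on both. In long PSK blocks, unknown data symbols serve a large array as well as pilots do, up to a factor of at most two in the error probability.

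\appendices

\section{Proofs for General SNR}

\subsection{Proof of Proposition \ref{prop:main}}\label{app:main}

We need the following local limit theorem.
\begin{lemma}[Stone \cite{Stone}]\label{lem:stone}
Let $S_M$ be a sum of $M$ i.i.d. nonlattice random variables with mean zero and variance $\sigma^2\in(0,\infty)$. For every $\Delta>0$, uniformly in $x\in\mathbb R$,
\begin{align*}
\sigma\sqrt{2\pi M}\,\Pr\{x\le S_M<x+\Delta\}=\Delta e^{-x^2/(2M\sigma^2)}+o(1).
\end{align*}
\end{lemma}

\emph{Reduction to pairs.} Let $F_{\bs}\Define\prod_mf_{\bs}(\by_m)$. Call $e=\{\bs,\bs'\}$ a \emph{cross pair} if $\bs_I\ne\bs'_I$, and put $m_e\Define\min(F_{\bs},F_{\bs'})$. We have $P_I=N^{-T}\int H$, where
\begin{align*}
H\Define\sum_{\bs}F_{\bs}-\max_{\boldsymbol a}\sum_{\bs:\,\bs_I=\boldsymbol a}F_{\bs}.
\end{align*}
Choosing the $\boldsymbol a$ that belongs to the largest $F_{\bs}$ shows that $H\le\sum_em_e$. Every $\boldsymbol a$ excludes at least one member of each cross pair, so $H\ge\max_em_e$. Sorting the numbers $m_e$ then gives
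\begin{align}\label{eq:sandwich}
\sum_em_e-\sum_{\{e,e'\}:\,e\ne e'}\min(m_e,m_{e'})\le H\le\sum_em_e,
\end{align}
where $e$ and $e'$ range over the cross pairs. Pairs with disjoint supports have $m_e=0$ and can be ignored.

\emph{One pair.} Let $S_M\Define\ln(F_{\bs'}/F_{\bs})$ and $C=C(\bs,\bs')$. Changing the measure to \eqref{eq:Q} at every antenna yields
\begin{align}\label{eq:tilt}
\int m_e=e^{-MC}\,\Ebb_Q[g(S_M)],\qquad g(x)\Define\min\big(e^{-\lambda x},e^{(1-\lambda)x}\big).
\end{align}
Since $g\le1$ and there are at most $N^T(N^T-1)/2$ pairs, \eqref{eq:upper} follows.

Under $Q$, the summands of $S_M$ have mean zero and finite variance, because $\lambda$ is an interior minimizer of $\Lambda$. The function $\ln(f_{\bs'}/f_{\bs})$ is continuous and nonconstant on a connected set where $Q>0$. The support of its distribution thus contains an interval, so it is nonlattice.

Bound $g$ above and below by its upper and lower step functions of mesh $\Delta$. By Lemma~\ref{lem:stone}, the normalized probabilities of the cells are uniformly bounded and each tends to $\Delta$. Dominated convergence, followed by $\Delta\to0$, gives $\sigma\sqrt{2\pi M}\,\Ebb_Q[g(S_M)]\to\int g=1/(\lambda(1-\lambda))$. Hence
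\begin{align}\label{eq:pair}
\int m_e\sim\frac{e^{-MC}}{\lambda(1-\lambda)\sigma\sqrt{2\pi M}}.
\end{align}

\emph{Two pairs.} If $e\ne e'$, a block in $e'\setminus e$ forms a cross pair with some block of $e$. Thus $e\cup e'$ contains cross pairs $\{\bs,\bs'\}$ and $\{\bs,\bs''\}$ with $\bs'\ne\bs''$. We may assume that the three supports agree, since otherwise $\min(m_e,m_{e'})=0$. Denote the parameters of these two pairs by $(C,\lambda,Q)$ and $(C',\lambda',Q')$. A minimum is at most any weighted geometric mean, so
\begin{align}\label{eq:triple}
\int\min(m_e,m_{e'})\le\int\min(F_{\bs},F_{\bs'},F_{\bs''})\le\Big(e^{-(C+C')/2}\int\sqrt{QQ'}\Big)^M.
\end{align}
The base on the right is smaller than $e^{-E_I}$ unless $C=C'=E_I$ and $Q=Q'$. In that case $f_{\bs''}=f_{\bs}(f_{\bs'}/f_{\bs})^{\lambda/\lambda'}$, and integration gives $\Lambda(\lambda/\lambda')=1$. Strict convexity forces $\lambda=\lambda'$. Then $f_{\bs''}=f_{\bs'}$, which is impossible.

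The terms \eqref{eq:triple} are therefore exponentially smaller than $e^{-ME_I}$, and \eqref{eq:main} follows from \eqref{eq:sandwich} and \eqref{eq:pair}. The same proof applies when some data symbols are known, with $N^T$ replaced by the number of remaining candidates.

\subsection{Proof of Corollary \ref{cor:psk}}\label{app:psk}

Products and conjugates of vectors are taken entrywise. For $\rho<\infty$, circular symmetry of the noise gives $f_{\bs}(\by)=f_{\bone}(\bs^*\by)$. Hence the pair $\{\bs,\bs\bu\}$ has the same parameters as $\{\bone,\bu\}$. Since $p$ is even, $f_{\bone}(\by^*)=f_{\bone}(\by)$. The measure-preserving map $\by\mapsto\bu\by^*$ therefore exchanges $f_{\bone}$ and $f_{\bu}$. For $\rho=\infty$, translations and reflections of the angles play the same roles.

It follows that $\Lambda(v)=\Lambda(1-v)$, that $\lambda=1/2$, and that $\ln(f_{\bu}/f_{\bone})$ is symmetrically distributed under $Q$. Each $\bu$ accounts for $N^T$ ordered pairs, which gives \eqref{eq:psk}.

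For the second claim we use a classical fact, with its standard proof by reflection.
\begin{lemma}\label{lem:unimodal}
The circular convolution of two continuous unimodal functions $q_1$ and $q_2$ is unimodal.
\end{lemma}
\begin{IEEEproof}
The convolution is even. Let $0\le\delta<\delta'\le\pi$ and $c=(\delta+\delta')/2$. Pairing $\phi$ with $2c-\phi$ shows that $(q_1*q_2)(\delta)-(q_1*q_2)(\delta')$ equals
\begin{align*}
\int_{c-\pi}^{c}\big[q_1(\phi)-q_1(2c-\phi)\big]\big[q_2(\phi-\delta)-q_2(\phi-\delta')\big]\diff\phi.
\end{align*}
The half circle $(c-\pi,c)$ contains $0$ and $\delta$. Each of its points is therefore closer to $0$ than its mirror image is, and closer to $\delta$ than to $\delta'$. Both brackets are positive.
\end{IEEEproof}

Let $T=1$, $u_1=e^{j\delta}$ and $\rho<\infty$. Integrating out the channel and the increment, as in \cite[Prop.~1]{PBL}, gives
\begin{align*}
f_{\bu}(y_0,y_1)=A(|y_0|,|y_1|)\,q\big(\arg(y_1y_0^*)-\delta\big),\qquad A>0.
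\end{align*}
In the CC case, $q$ is $p$ convolved with the von Mises pdfs of concentrations $2\sqrt\rho|y_0|$ and $2\sqrt\rho|y_1|$. In the FC case, it is $p$ convolved with the von Mises pdf of concentration $2\rho|y_0y_1|/(1+2\rho)$. By Lemma~\ref{lem:unimodal}, both $q$ and $\sqrt q*\sqrt q$ are unimodal. Since $B(\bu)$ is an average of $(\sqrt q*\sqrt q)(\delta)$ over the amplitudes, it is unimodal in $\delta$. For $\rho=\infty$ take $q=p$.

\subsection{Proof of Proposition \ref{prop:finite}}\label{app:finite}

The slots $\tau-1$ and $\tau$ form a two-slot channel with data symbol $s_\tau/s_{\tau-1}$, because $h_m$ is circularly symmetric. Detect these ratios separately for $\tau\le t$ and multiply them. The union bound and \eqref{eq:upper} give the upper bound.

For the lower bound, let $\bu$ be a maximizer in \eqref{eq:psk}. For any detector and any $\bs$, the error probabilities given $\bs$ and given $\bs\bu$ sum to at least $\int\min(F_{\bone},F_{\bu})$. Averaging over $\bs$ and using \eqref{eq:tilt},
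\begin{align*}
P_I\ge\tfrac12e^{-ME_I}\,\Ebb_Q\big[e^{-|S_M|/2}\big]=\tfrac12e^{-ME_I}\,\Ebb\big[\chi(U)^M\big].
\end{align*}
Here $U$ is Cauchy with scale $1/2$, so that its characteristic function is $e^{-|x|/2}$, and $\chi$ is the characteristic function of $S_1$ under $Q$. By symmetry $\chi$ is real, and $\chi(v)\ge1-\sigma^2v^2/2$.

For even $M$ we have $\chi^M\ge0$ everywhere, and $\chi(v)^M\ge3/4$ for $|v|\le1/(\sigma\sqrt{2M})$. Using $\arctan x\ge x/(1+x)$, we obtain
\begin{align*}
P_I\ge\frac3{4\pi}\,\frac{e^{-ME_I}}{1+\sigma\sqrt{M/2}}.
\end{align*}
The claim follows from $3/(4\pi)>1/5$ and $1+\sigma^2/8\le\Ebb_Q[\cosh(S_1/2)]=e^{E_I}$. For odd $M$, use $P_I(M,\rho)\ge P_I(M+1,\rho)$.

\section{Low SNR Proofs}

From here on the antenna index is omitted for a single antenna. A PSK word $\bu$ has a \emph{change} at $\tau$ if $u_\tau\ne u_{\tau-1}$. A word of length $T+1$ is an \emph{end slip} if it has exactly one change, located at $1$ or at $T$.

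\subsection{Proof of Proposition \ref{prop:low}}\label{app:low}

\emph{Expansion of the likelihood.} Write $\by=\sqrt\rho\,\bx+\boldsymbol z$ when $\bu$ is sent. The matrix $R_{\bu}=\Ebb[\bx\bx^H]$ has entries $\alpha^{|t-\tau|}u_tu_\tau^*$. Let $\nu$ be the law of the noise vector, and let $\|\cdot\|_\nu$ be the norm of $L^2(\nu)$. The likelihood ratio with respect to $\nu$ is
\begin{align*}
\ell_{\bu}(\by)=\Ebb_{\bx}\big[\exp\big(2\sqrt\rho\,\Re\{\by^H\bx\}-\rho\|\bx\|^2\big)\big].
\end{align*}
Since $\bx$ is circularly symmetric, Taylor expansion gives the pointwise limit
\begin{align}\label{eq:score}
(\ell_{\bu}-1)/\rho\to\eta_{\bu}\Define\by^HR_{\bu}\by-(T+1)\qquad\text{as }\rho\to0.
\end{align}
With an independent copy $\bx'$ of $\bx$ and the Frobenius norm $\|\cdot\|_F$,
\begin{align*}
\|\ell_{\bu}-1\|_\nu^2=\Ebb\big[e^{2\rho\Re\{\bx^H\bx'\}}\big]-1=\rho^2\|R_{\bu}\|_F^2+O(\rho^4).
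\end{align*}
The expectation is finite for small $\rho$ in both channels. Also $\|\eta_{\bu}\|_\nu=\|R_{\bu}\|_F$. Pointwise convergence and convergence of the norms imply that \eqref{eq:score} holds in $L^2(\nu)$. Multiplying by $1/(1+\sqrt{\ell_{\bu}})$, which is bounded and tends to $1/2$, we get
\begin{align}\label{eq:dqm}
(\sqrt{\ell_{\bu}}-1)/\rho\to\eta_{\bu}/2\quad\text{in }L^2(\nu).
\end{align}
Since $1-B(\bu)=\frac12\|\sqrt{\ell_{\bone}}-\sqrt{\ell_{\bu}}\|_\nu^2$, it follows for $\bu\ne\bone$ that
\begin{align}\label{eq:cut}
-\ln B(\bu)\sim\frac{\rho^2}8\|R_{\bone}-R_{\bu}\|_F^2=\frac{\rho^2}4\sum_{t<\tau}\alpha^{2(\tau-t)}|u_t-u_\tau|^2.
\end{align}

\emph{The dominant patterns.} Let $w(\bu)$ be the sum of $\alpha^{2(\tau-t)}$ over the pairs $t<\tau$ with $u_t\ne u_\tau$. End slips have $w=w_T\Define\sum_{k=1}^T\alpha^{2k}$. We show that every other nonconstant word has $w>w_T$.

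Suppose that there is a change at $\tau$ with $2\le\tau\le T-1$. Every other letter differs from $u_{\tau-1}$ or from $u_\tau$. Using the larger of the two lags in each case,
\begin{align*}
w(\bu)\ge\alpha^2+\sum_{k=2}^{\tau}\alpha^{2k}+\sum_{k=2}^{T-\tau+1}\alpha^{2k}>w_T.
\end{align*}
Otherwise $T\ge2$ and the changes are at both $1$ and $T$. Then $w(\bu)\ge\sum_{k=1}^{T-1}\alpha^{2k}+\alpha^2>w_T$.

Unequal letters satisfy $|u_t-u_\tau|^2\ge4\sin^2(\pi/N)$. For small $\rho$, the maximizers of $B$ over $\bu\ne\bone$ are therefore among the end slips by $\omega^{\pm1}$. The end slip $(1,\omega,\ldots,\omega)$ is admissible in \eqref{eq:psk} for every $I$, and \eqref{eq:low} follows.

\emph{The limit for $\rho=c/\sqrt M$.} Let $T=1$ and index the pdfs by the data symbol $s$. By Le Cam's expansion \cite[Lemma~25.14]{vdV}, the quadratic-mean differentiability \eqref{eq:dqm} implies that, for i.i.d. $\by_m$ with law $\nu$,
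\begin{align*}
\sum_{m=1}^M\ln\ell_s(\by_m)=\frac c{\sqrt M}\sum_{m=1}^M\eta_s(\by_m)-\frac{c^2}2\|\eta_s\|_\nu^2+o_P(1).
\end{align*}
Here $\eta_s=(|y_0|^2+|y_1|^2-2)+2\alpha\Re\{s^*y_1y_0^*\}$, and the first term is uncorrelated with $y_1y_0^*$. By the central limit theorem, the products $\prod_m\ell_s(\by_m)$ converge jointly in distribution to
\begin{align*}
\xi\exp\big(2\alpha c\,\Re\{s^*V\}-\alpha^2c^2\big),\qquad s\in\mathcal S,
\end{align*}
where $V\sim\CN(0,1)$, and $\xi>0$ is independent of $V$ with mean one. The products and their limits are nonnegative with mean one, so the products are uniformly integrable. Hence
\begin{align*}
1-P(M,c/\sqrt M)=\frac1N\Ebb\Big[\max_s\prod_m\ell_s(\by_m)\Big]\to\frac1N\Ebb\Big[\max_se^{2\alpha c\Re\{s^*V\}-\alpha^2c^2}\Big].
\end{align*}
The last expression is $1-P_{\rm A}(\alpha^2c^2)$.

\subsection{Proof of Corollary \ref{cor:cross}}\label{app:cross}

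We compare $P(M,\rho)$ with $P(1,M\rho)$. Both are nonincreasing in $\rho$. For large $M$ and all $\rho\ge(1+\varepsilon)c_*/\sqrt M$, Proposition~\ref{prop:low} gives $P(M,\rho)<P_0\le P(1,M\rho)$.

Likewise, there is a $\Delta>0$ such that $P(M,\rho)>P_0+\Delta$ for large $M$ and all $\rho\le(1-\varepsilon)c_*/\sqrt M$. Choose $x_0$ with $P(1,x_0)<P_0+\Delta$. This proves the remaining claim for $\rho\ge x_0/M$.

For $\rho<x_0/M$, consider the advantage over guessing, $J(M,\rho)\Define1-1/N-P(M,\rho)$. By \eqref{eq:score}, $J(1,x)/x\to\Ebb_\nu[\max_s\eta_s]/N$ as $x\to0$. This limit is positive, because the $\eta_s$ are distinct and have mean zero. By monotonicity, $J(1,x)\ge c_1x$ on $(0,x_0]$ for some $c_1>0$.

On the other hand, $J(M,\rho)$ is at most the largest total variation distance between $F_{\bone}$ and an $F_{\bu}$. By the Cauchy--Schwarz inequality and \eqref{eq:cut}, this distance is at most $\sqrt{1-B(\bu)^{2M}}\le c_2\sqrt M\rho$ for small $\rho$ and a constant $c_2$. For large $M$ we conclude that $J(1,M\rho)\ge c_1M\rho>J(M,\rho)$.

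\section{$T$-Slot Proofs}

\subsection{Preliminaries}

For an observation $X$ under two hypotheses, let $B[X]$ be the Bhattacharyya coefficient of its two laws $\mu$ and $\mu'$. We use three standard facts.
\begin{enumerate}
\item[(a)] Processing the observation cannot decrease $B$.
\item[(b)] $B[X_1,\ldots,X_n]$ decreases to $B[X_1,X_2,\ldots]$ as $n\to\infty$.
\item[(c)] If $\mu$ and $\mu'$ are equivalent, then $B[X,Y]=B[X]$ only if the two conditional laws of $Y$ given $X$ agree almost surely.
\end{enumerate}
Facts (a) and (c) follow from $B[X,Y]=\int B[Y|X=x]\sqrt{\diff\mu\,\diff\mu'}$. Fact (b) holds because the densities with respect to the average of the two laws are bounded martingales.

The process $x_t=\sqrt\rho\,he^{j(\phi_1+\cdots+\phi_t)}$ is stationary, reversible and circularly symmetric. We extend it to all integer times. For a PSK word $\bu$ of any length, $B(\bu)$ compares the outputs $y_t=x_t+z_t$ with the outputs $y_t=x_tu_t+z_t$. Both $B(\bu)$ and $\sigma_{\bu}$ are unchanged when $\bu$ is reversed or multiplied by a PSK symbol. By (a), $B(\bu)$ is at most the coefficient of any contiguous subword.

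Write $1^na$ for $n$ ones followed by $a$, and $1^\infty a$ for ones at all times $t\le0$ followed by $a$ at time $1$. The two laws of $(y_t)_{t\le1}$ for the latter word are equivalent, because the past has the same law and $y_1$ has a positive conditional pdf. Thus
\begin{align}\label{eq:beta}
0<\beta\Define\max_{a\ne1}B(1^\infty a)\le\max_{a\ne1}B(1^Ta).
\end{align}

We also need a conditional independence property. With $r\Define|h|$ we can write $y_t=e^{j\arg x_t}(\sqrt\rho\,ru_t+z_t')$, where the $z'_t$ are i.i.d. $\CN(0,1)$ and independent of $(x_t)$. The products $y_ty_\tau^*$ within a time window depend only on $r$ and on the increments and $z'_t$ inside that window. Given $r$, the products from disjoint windows are therefore independent, and their laws do not depend on the positions of the windows. Moreover,
\begin{align}\label{eq:mean}
\Ebb[y_ty_{t-1}^*\,|\,r]=\rho r^2\alpha\,u_t/u_{t-1}.
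\end{align}

\subsection{Proof of Proposition \ref{prop:long}}\label{app:long}

We show that, for large $T$, every nonconstant word that is not an end slip has $B(\bu)<\beta$.

\emph{Step 1: $B(1^\infty ad)<B(1^\infty a)$ for all PSK symbols $a\ne1$ and $d$.} Let $\mu$ be the conditional law of $x_1$ given the past $(y_t)_{t\le0}$. It has no atoms, since $x_1=x_0e^{j\phi_1}$ with $x_0\ne0$. Define the smooth functions
\begin{align*}
Z(y)\Define\int e^{2\Re\{y^*x\}-|x|^2}\mu(\diff x),\qquad m(y)\Define\frac{\partial\ln Z}{\partial y^*},\qquad v(y)\Define\frac{\partial m}{\partial y},
\end{align*}
using Wirtinger derivatives. Under the all-one word, $m(y)$ and $v(y)>0$ are the mean and the variance of $x_1$ given the past and $y_1=y$. The two conditional pdfs of $y_1$ given the past are $e^{-|y|^2}Z(y)/\pi$ and $e^{-|y|^2}Z(a^*y)/\pi$. The two conditional means of $y_2$ given the past and $y_1=y$ are $\alpha m(y)$ and $\alpha d\,m(a^*y)$.

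Suppose that $B(1^\infty ad)=B(1^\infty a)$. By (c) and continuity, for almost every past,
\begin{align}\label{eq:equal}
m(y)=d\,m(a^*y)\qquad\text{for all }y.
\end{align}
Differentiation with respect to $y$ gives $v(y)=da^*v(a^*y)$. Both variances are positive, so $d=a$. Now \eqref{eq:equal} says that the real function $\ln Z(y)-\ln Z(a^*y)$ has zero derivative with respect to $y^*$. It is therefore constant, and it vanishes at $y=0$. Thus $(y_t)_{t\le1}$ has the same law under both hypotheses, which contradicts \eqref{eq:mean}.

By (b), we can fix $n$ such that $B(1^nad)<\beta$ for all $a\ne1$ and all $d$.

\emph{Step 2: $B(d1^{T-1}a)<\beta$ for all $a,d\ne1$ and all large $T$.} For the word $1^\infty a$, let $W\Define(y_ty_1^*)_{t\le1}$. Under both hypotheses $\arg y_1$ is uniform and independent of $W$, so $B[W]=B(1^\infty a)$. The statistic $W$ determines all the $|y_t|$. It also determines $r$, because the running average of $|y_t|^2$ tends to $\rho r^2+1$.

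Let $D$ be the product $y_1y_0^*$ for the word $d1$, taken conditionally independent of $W$ given $r$. By \eqref{eq:mean}, its conditional means given $W$ differ under the two hypotheses. Fact (c) gives $B[W,D]<B[W]\le\beta$.

For the word $d1^{T-1}a$, the first two outputs supply $D$. The other $T-1$ outputs supply the last $T-1$ coordinates of $W$, with the correct joint law. By (a) and (b), $\limsup_{T}B(d1^{T-1}a)\le B[W,D]<\beta$.

\emph{Step 3: words with many changes have $B(\bu)<\beta$.} Suppose that $\bu$ has at least $2k(N-1)$ changes. At least $2k$ of them have the same ratio $a\ne1$, and at least $k$ of these occur at times of the same parity. The corresponding products $y_ty_{t-1}^*$, denoted $D_1,\ldots,D_k$, come from disjoint windows. They are i.i.d. given $r$, and their laws depend on $\bu$ only through $a$.

For an infinite sequence of such variables, the running average tends to $\rho r^2\alpha$ under one hypothesis and to $\rho r^2\alpha a$ under the other. These limits lie on different rays, so the two laws are mutually singular. By (b), $B[D_1,\ldots,D_k]\to0$. By (a), there is thus an $n_0$, independent of $T$, such that $B(\bu)<\beta$ whenever $\bu$ has at least $n_0$ changes.

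\emph{Step 4: the dominant patterns.} Let $T\ge\max(2,nn_0)$ be large enough for Step 2. A nonconstant word with fewer than $n_0$ changes has a maximal constant run of length at least $n$. If two or more letters lie on one side of this run, then the word contains $1^nad$ after a rotation and possibly a reversal, and Step 1 applies. If exactly one letter lies on each side, Step 2 applies. In the remaining case the word is an end slip. By \eqref{eq:beta}, all maximizers of $B$ over $\bu\ne\bone$ are end slips. Appendix~\ref{app:low} gives the same conclusion for any fixed $T\ge2$ and small $\rho$.

\emph{Step 5: the constants.} By rotation and reversal, the end slips $(1,\ldots,1,a)$ and $(1,a^*,\ldots,a^*)$ have the same $B$ and $\sigma$. They are distinct for $T\ge2$. The first kind is admissible in \eqref{eq:psk} exactly when $T\in I$, and the second kind is admissible for every $I$. The error patterns of the genie-aided problem are precisely those of the first kind. Hence $P_I$ and $P_{\rm gen}$ have the same exponent. By \eqref{eq:psk}, the ratio of their prefactors is two if $T\in I$ and one otherwise, which proves \eqref{eq:long}.

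\end{document}
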